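\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ovl}{\overline}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[Th]{Remark}

\title[Linear functionals of the unitary Brownian motion]{A short proof of the central limit theorem for linear functionals of the unitary Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benaych-Georges proved that linear combinations of the entries of a Brownian motion on the $n\times n$ unitary group converge, as $n\to\infty$, to a Gaussian process whose law depends on the scale of time. We give a short, self-contained proof of this theorem under the original hypotheses. The exact moment computations of the original proof are replaced by two applications of It\^o's isometry, and all scales of time are covered by one inequality, which has an explicit error term. The asymptotic normality of linear functionals of Haar unitary matrices follows from the same inequality.
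\end{abstract}

\maketitle

\section*{Introduction}

Let $(e^{-s/2}V_s)_{s\ge0}$ be a Brownian motion on the $n\times n$ unitary group, started at $I$, and let $A$ be a matrix such that $\Tr(AA^*)$ is of order $n$. In \cite{BG}, Benaych-Georges found the large $n$ limit of the processes
$$\al_n^{-1/2}\Tr\big[A(V_{\log(1+\al_nt)}-I)\big],\qquad t\ge0,$$
jointly for finitely many matrices $A$. The limit is Gaussian, and its covariance takes three forms, according to whether $\al_n$ tends to $0$, to a positive number or to $+\infty$. This is the main theorem of \cite{BG}, recalled below as Theorem \ref{main}. Our purpose is to give a simpler proof of it.

These processes are martingales, and the difficulty is to control the quantity $\Tr(AV_sAV_s)$ which appears in their brackets, when neither $s$ nor the operator norm of $A$ stays bounded. In \cite[Lemma 2.1]{BG}, its mean and second moment are computed exactly. The second moment is obtained by solving three coupled differential equations for expectations of degree four, whose source terms require two further computations. The solution involves hyperbolic functions of $s/n$, and a second lemma \cite[Lemma 2.2]{BG} controls them when $\al_n\to+\infty$. Rebolledo's martingale limit theorem \cite{Reb} then concludes. We know of no other proof of the theorem in this generality.

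We start from the same It\^o differential as \cite{BG}, but we do not turn it into equations for moments. With $B_s=V_sA$ and $\tr=\frac1n\Tr$, it reads
$$\ud\tr(B_s^2)=-(\tr B_s)^2\,\ud s+\ud(\text{martingale}),$$
and $\tr B_s$ is itself a martingale. The Hilbert--Schmidt norm of $B_s$ is deterministic, so It\^o's isometry shows directly that both martingales move very little. Hence $\tr(B_s^2)$ equals $\tr(A^2)-s(\tr A)^2$ up to an error of order $e^s/\sqrt n$ (Lemma \ref{key}). The factor $e^s$ does no harm: when $s=\log(1+\al_nt)$, we have $\al_n^{-1}e^s\,\ud s=\ud t$, whatever $\al_n$ is. There is therefore no differential system to solve, and no regime to treat separately. The lemma leads to an explicit bound on characteristic functions (Proposition \ref{quant}), so that Rebolledo's theorem is not needed either. We only use It\^o calculus and, for tightness, the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion.

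Let us indicate how this note relates to other works.

{\it Stochastic calculus and fluctuations of traces:} The use of matricial It\^o calculus to prove central limit theorems goes back at least to Cabanal-Duvillard \cite{CD}. For the unitary Brownian motion, L\'evy and Ma\"\i da \cite{LM} treated linear statistics of the eigenvalues, and C\'ebron and Kemp \cite{CK} and Dahlqvist \cite{Dah} treated traces of words, at times which do not depend on $n$. Bounding the variance of a trace by the bracket of a martingale is a standard device in this field. Our passage from brackets to characteristic functions is the classical argument behind L\'evy's characterization of Brownian motion, in the form used in \cite[Section 3]{LM}. What we add is the observation that the crude estimate of Lemma \ref{key} suffices on every scale of time.

{\it Linear functionals of Haar matrices:} Their asymptotic normality was studied by D'Aristotile, Diaconis and Newman \cite{DDN}, Meckes \cite{Mec}, Chatterjee and Meckes \cite{CM}, and Collins and Stolz \cite{CS}. The trace of $(AU)^2$ also governs the error in proofs by Stein's method; see for instance Fulman and R\"ollin \cite{FR} for the orthogonal group. The idea of deducing the Haar case from the Brownian one is due to \cite{BG}, and we follow it in Corollary \ref{haar}.

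\subsection*{Notation}
For an $n\times n$ complex matrix $A$, we write $\tr A=\frac1n\Tr A$ and $\|A\|=(\tr AA^*)^{1/2}$. For a complex random variable $Z$, we write $\|Z\|_{L^2}=(\E|Z|^2)^{1/2}$. Brackets of complex martingales are $\C$-bilinear. The space $\mathcal C([0,+\infty),\C^k)$ carries the topology of locally uniform convergence.

\section{Statement of the results}

\subsection{The Brownian motion on the unitary group}
Let $(H_s)_{s\ge0}$ be a Brownian motion on the space of $n\times n$ Hermitian matrices with scalar product $n\Tr(AB)$. Its entries satisfy
\begin{equation}\label{cov}
\ud\lan H_{ab},H_{cd}\ran_s=\tfrac1n\,\delta_{ad}\,\delta_{bc}\,\ud s .
\end{equation}
The unitary Brownian motion started at $I$ solves $\ud U_s=i\,\ud H_s\,U_s-\frac12U_s\,\ud s$, $U_0=I$. Equivalently, $U_s=e^{-s/2}V_s$, where
\begin{equation}\label{sde}
\ud V_s=i\,\ud H_s\,V_s,\qquad V_0=I.
\end{equation}
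We write $V^n$ for $V$ when the dimension varies.

\subsection{The three asymptotic regimes}
Let $(\al_n)$ be a sequence of positive numbers converging to $\al\in[0,+\infty]$. Fix $k\ge1$, and for each $n$ let $A^n_1,\ldots,A^n_k$ be non-random $n\times n$ matrices. Assume that for all $l,l'$, the following finite limits exist as $n\to\infty$:
\begin{equation}\label{hyp}
\tr A^n_l\to a_l,\qquad \tr(A^n_lA^n_{l'})\to p_{l,l'},\qquad \tr(A^n_lA^{n*}_{l'})\to q_{l,l'}.
\end{equation}
Define the $\C^k$-valued process $X^n$ by
$$X^n_{t,l}=\al_n^{-1/2}\Tr\big[A^n_l(V^n_{\log(1+\al_nt)}-I)\big],\qquad t\ge0,\quad 1\le l\le k.$$
For $0<\beta<+\infty$, set
$$f_\beta(t)=\frac{\log(1+\beta t)}{\beta},\qquad g_\beta(t)=\frac{\log^2(1+\beta t)}{2\beta}.$$
For each $t$, these functions of $\beta$ extend continuously to $[0,+\infty]$, with $f_0(t)=t$ and $g_0=f_\infty=g_\infty=0$.

\begin{Th}[{Benaych-Georges \cite[Theorem 1.2]{BG}}]\label{main}
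As $n\to\infty$, the process $X^n$ converges in distribution in $\mathcal C([0,+\infty),\C^k)$ to the centered Gaussian process $X$ with independent increments such that, for all $t,l,l'$,
\begin{equation}\label{lim}
\E\big(X_{t,l}\ovl{X_{t,l'}}\big)=q_{l,l'}\,t,\qquad \E\big(X_{t,l}X_{t,l'}\big)=-p_{l,l'}f_\al(t)+a_la_{l'}\,g_\al(t).
\end{equation}
\end{Th}

We deduce the theorem from the following inequality, which holds in every dimension and on every interval of time.

\begin{prop}\label{quant}
Let $n\ge1$ and $S>0$, and let $(C_s)_{0\le s\le S}$ be a non-random step function with values in the $n\times n$ complex matrices. Set
\begin{gather*}
\xi=\re\int_0^S\Tr(C_s\,\ud V_s),\qquad w=\int_0^Se^s\|C_s\|^2\,\ud s,\\
v=\frac w2-\frac12\re\int_0^S\big(\tr(C_s^2)-s(\tr C_s)^2\big)\,\ud s.
\end{gather*}
Then
$$\big|\E\, e^{i\xi}-e^{-v/2}\big|\le \frac{w}{\sqrt n}.$$
\end{prop}

\subsection{Application to the Haar measure}

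\begin{cor}\label{haar}
If $U$ is a Haar distributed $n\times n$ unitary matrix and $A$ is a non-random $n\times n$ matrix, then
$$\big|\E\, e^{i\re\Tr(AU)}-e^{-\|A\|^2/4}\big|\le\frac{\|A\|^2}{\sqrt n}.$$
\end{cor}

Taking $A=\sum_l\la_lA^n_l$ with $\la\in\C^k$, one recovers \cite[Theorem 1.11]{BG}: under the third condition of \eqref{hyp} alone, $(\Tr(A^n_lU))_{l\le k}$ converges in distribution to a centered Gaussian vector $Z$ with $\E(Z_l\ovl{Z_{l'}})=q_{l,l'}$ and $\E(Z_lZ_{l'})=0$. Rates of order $1/n$ are known in the Haar case \cite{Mec,CM}, so the only interest of the corollary is its short proof.

\section{Proofs}

\subsection{Preliminaries on It\^o calculus}
Let $(F_s)$ be a predictable matrix-valued process, bounded on bounded intervals of time, and let $M_s=\int_0^s\Tr(F_r\,\ud H_r)$. Then $\ovl{M_s}=\int_0^s\Tr(F_r^*\,\ud H_r)$, and \eqref{cov} gives
\begin{equation}\label{ito}
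\begin{gathered}
\ud H_s\,F_s\,\ud H_s=(\tr F_s)\,I\,\ud s,\\
\ud\lan M,M\ran_s=\tr(F_s^2)\,\ud s,\qquad \ud\lan M,\ovl M\ran_s=\|F_s\|^2\,\ud s .
\end{gathered}
\end{equation}
For the normalized trace, It\^o's isometry therefore takes the form
\begin{equation}\label{iso}
\E\Big|\int_0^s\tr(F_r\,\ud H_r)\Big|^2=\frac1{n^2}\int_0^s\E\|F_r\|^2\,\ud r.
\end{equation}
By \eqref{sde} and \eqref{ito}, $\ud(V_s^*V_s)=V_s^*V_s\,\ud s$, so that $V_s^*V_s=e^sI$. Together with the Cauchy--Schwarz inequality, this gives, for every matrix $A$,
\begin{equation}\label{norms}
\begin{gathered}
\|V_sA\|=e^{s/2}\|A\|,\qquad |\tr A|\le\|A\|,\\
|\tr(A^2)|\le\|A\|^2,\qquad \|A^2\|\le\sqrt n\,\|A\|^2 .
\end{gathered}
\end{equation}
In particular, all the integrands below are bounded on bounded intervals, and the stochastic integrals are true martingales.

\subsection{Proof of Proposition \ref{quant}}

\begin{lem}\label{key}
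For every non-random $n\times n$ matrix $A$ and every $s\ge0$,
$$\big\|\tr[(V_sA)^2]-\tr(A^2)+s(\tr A)^2\big\|_{L^2}\le\frac{4e^s\|A\|^2}{\sqrt n}.$$
\end{lem}

\begin{proof}
By homogeneity, assume that $\|A\|=1$. Set $B_s=V_sA$ and $b_s=\tr B_s$. Since $\ud B_s=i\,\ud H_s\,B_s$, It\^o's formula and \eqref{ito} give
$$\ud b_s=i\tr(B_s\,\ud H_s),\qquad \ud\tr(B_s^2)=2i\tr(B_s^2\,\ud H_s)-b_s^2\,\ud s.$$
The random variable to be bounded is thus
$$2i\int_0^s\tr(B_r^2\,\ud H_r)-\int_0^s(b_r-b_0)(b_r+b_0)\,\ud r.$$
By \eqref{norms}, $\|B_r^2\|^2\le ne^{2r}$. So, by \eqref{iso}, the first term has $L^2$ norm at most $\sqrt{2/n}\;e^s$. By \eqref{iso} and \eqref{norms} again, $\|b_r-b_0\|_{L^2}\le e^{r/2}/n$ and $|b_r+b_0|\le2e^{r/2}$. So the second term has $L^2$ norm at most $2e^s/n$. Finally, $\sqrt{2/n}+2/n\le4/\sqrt n$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{quant}.}
Let $M_s=\int_0^s\Tr(C_r\,\ud V_r)=i\int_0^s\Tr(V_rC_r\,\ud H_r)$ and $\xi_s=\re M_s$. We have $\lan\xi,\xi\ran=\frac12\lan M,\ovl M\ran+\frac12\re\lan M,M\ran$. Hence, by \eqref{ito} and \eqref{norms}, $\ud\lan\xi,\xi\ran_s=\rho_s\,\ud s$ with
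$$\rho_s=\tfrac12e^s\|C_s\|^2-\tfrac12\re\tr[(V_sC_s)^2].$$
We compare $\rho_s$ with the non-random quantity
$$\sigma_s=\tfrac12e^s\|C_s\|^2-\tfrac12\re\big(\tr(C_s^2)-s(\tr C_s)^2\big),$$
whose integral over $[0,S]$ is $v$. Lemma \ref{key} gives $\E|\sigma_s-\rho_s|\le2e^s\|C_s\|^2/\sqrt n$. Moreover $\sigma_s\ge0$, by \eqref{norms} and $1+s\le e^s$. The process
$$R_s=\exp\Big(i\xi_s-\frac12\int_s^S\sigma_r\,\ud r\Big)$$
therefore satisfies $|R_s|\le1$. It goes from $R_0=e^{-v/2}$ to $R_S=e^{i\xi}$, and
$$\ud R_s=iR_s\,\ud\xi_s+\tfrac12R_s(\sigma_s-\rho_s)\,\ud s.$$
Taking expectations, we obtain
$$\big|\E\,e^{i\xi}-e^{-v/2}\big|\le\frac12\int_0^S\E|\sigma_s-\rho_s|\,\ud s\le\frac w{\sqrt n}.\eqno\square$$

\subsection{Proof of Theorem \ref{main}}

{\it Step I: finite-dimensional distributions.}
Fix $0=t_0<\cdots<t_m$ and complex numbers $\la_{j,l}$, for $1\le j\le m$ and $1\le l\le k$. For a function $h$ of time, write $\Delta_jh=h(t_j)-h(t_{j-1})$. Set
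$$s_j=\log(1+\al_nt_j),\qquad D_j=\sum_l\la_{j,l}A^n_l,$$
and apply Proposition \ref{quant} with $S=s_m$ and $C_s=\al_n^{-1/2}D_j$ on $(s_{j-1},s_j]$. Computing the integrals, we find
\begin{gather*}
\xi=\re\sum_{j,l}\la_{j,l}\,\Delta_jX^n_{\cdot,l},\qquad w=\sum_j\|D_j\|^2\,\Delta_jt,\\
v=\frac12\sum_j\Big(\|D_j\|^2\,\Delta_jt+\re\big[-\tr(D_j^2)\,\Delta_jf_{\al_n}+(\tr D_j)^2\,\Delta_jg_{\al_n}\big]\Big).
\end{gather*}
By \eqref{hyp}, $w$ stays bounded, so $\E\,e^{i\xi}-e^{-v/2}\to0$.

Let $W_j=\sum_l\la_{j,l}\,\Delta_jX_{\cdot,l}$; these are independent centered Gaussian variables. By \eqref{hyp}, \eqref{lim} and the continuity of $f_\beta(t)$ and $g_\beta(t)$ in $\beta\in[0,+\infty]$,
$$v\longrightarrow\frac12\sum_j\big(\E|W_j|^2+\re\E(W_j^2)\big)=\operatorname{Var}\Big(\re\sum_jW_j\Big).$$
Every real linear form on $\C^{mk}$ can be written $z\mapsto\re\sum_{j,l}\la_{j,l}z_{j,l}$. Thus the characteristic function of $(\Delta_jX^n)_{j\le m}$ converges pointwise to that of $(\Delta_jX)_{j\le m}$. Since $X^n_0=X_0=0$, the finite-dimensional distributions converge.

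{\it Step II: tightness.}
Each coordinate $Y=X^n_{\cdot,l}$ is a continuous martingale, and by \eqref{ito} and \eqref{norms},
$$\lan\re Y,\re Y\ran_t+\lan\operatorname{Im}Y,\operatorname{Im}Y\ran_t=\lan Y,\ovl Y\ran_t=\frac{\|A^n_l\|^2}{\al_n}\int_0^{\log(1+\al_nt)}e^s\,\ud s=\|A^n_l\|^2\,t.$$
For a real continuous martingale $N$, the Burkholder--Davis--Gundy inequality \cite[Ch.~IV, \S4]{RY} bounds $\E|N_t-N_u|^4$ by a universal constant times $\E(\lan N,N\ran_t-\lan N,N\ran_u)^2$. As the norms $\|A^n_l\|$ are bounded, there is a constant $K$ such that
$$\E|X^n_t-X^n_u|^4\le K|t-u|^2\qquad\text{for all $n$, $t$, $u$.}$$
By Kolmogorov's criterion \cite[Ch.~XIII, \S1]{RY}, continuous processes which start at $0$ and satisfy such a bound have tight laws. With Step I, this proves the theorem.\hfill$\square$

\begin{rmq}
The proof also gives the extension stated in \cite[Remark 1.3]{BG}, where the $A^n_l$ are random and independent of $V^n$, and \eqref{hyp} holds in probability with non-random limits. Condition on the $A^n_l$. Step I shows that the conditional characteristic functions converge in probability, hence in mean. Step II applies once the $A^n_l$ are replaced by $0$ on the event that $\|A^n_l\|^2>q_{l,l}+1$ for some $l$, and the probability of this event tends to zero.
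\end{rmq}

\subsection{Proof of Corollary \ref{haar}}
Take $U$ independent of $V$. Conditionally on $U$, apply Proposition \ref{quant} to the constant function $C_s=e^{-S/2}AU$. Then
$$\xi=\re\Tr(AUU_S)-e^{-S/2}\re\Tr(AU).$$
By invariance of the Haar measure, the first term has the law of $\re\Tr(AU)$. The second is at most $ne^{-S/2}\|A\|$ in absolute value. Moreover, $w=(1-e^{-S})\|A\|^2$, and \eqref{norms} gives $|v-w/2|\le(S+S^2)e^{-S}\|A\|^2$ for every value of $U$. Averaging over $U$ and letting $S\to+\infty$, with $n$ fixed, gives the result.\hfill$\square$

\end{document}
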